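\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\S{\mathbb{S}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\bK{\mathbf{K}}
\def\bk{\mathbf{k}}
\def\be{\mathbf{e}}
\def\bt{\mathbf{t}}
\def\Kdef{\mathbf{K}^{\mathrm{def}}}
\def\Bp{B^{(p)}}
\def\Ep{E^{(p)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The nilpotent filtration of K-theory]
{The limit and the terms of the nilpotent filtration of K-theory}
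\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, G\'omez, Lind and Tillmann filtered $BU$, $BSU$, $BO$, $BSO$ and $BSp$
by infinite loop spaces $B(q,G)$, $q\ge2$. We determine the limit of this
filtration: it is the product of $BG$ with explicit rational Eilenberg--Mac Lane
spaces, so the filtration converges to $BG$ at every prime. The companion
filtrations of $Q_0(\S^0)$ and of the algebraic K-theory of a finite ring
converge integrally. We also show that the limit splits off $B(q,G)$ for every
$q\ge3$, and that the complementary factor is torsion, has no $v_1$-periodic
homotopy, and is never trivial. This computes the coefficients of
$q$-nilpotent K-theory modulo torsion, and its Bott periodic version
completely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a topological group, and let
$F_n=\Gamma^1_n\supset\Gamma^2_n\supset\cdots$ be the descending central series
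of the free group of rank $n$. For $q\ge2$ the space
$B_n(q,G)=\Hom(F_n/\Gamma^q_n,G)\subset G^n$ consists of the tuples that generate
a nilpotent subgroup of class less than $q$. These spaces form a simplicial
subspace of the bar construction, whose realization $B(q,G)$ was introduced by
Adem, Cohen and Torres-Giese \cite{ACT}. Writing $B(\infty,G)$ for the union, we
have
\[
B(2,G)\subset B(3,G)\subset\cdots\subset B(\infty,G)\subset BG .
\]
The homotopy fiber of $B(q,G)\to BG$ is denoted by $E(q,G)$.

For $G=U,SU,O,SO,Sp$, Adem, G\'omez, Lind and Tillmann
\cite[Thms.~4.1, 4.2]{AGLT} proved that the $B(q,G)$ are non-unital
$E_\infty$-ring spaces, and that there are splittings of infinite loop spaces
\begin{equation}\label{eq:split}
B(q,G)\simeq BG\times E(q,G)
\end{equation}
compatible with the filtration. The cohomology theory represented by $B(q,U)$
is $q$-nilpotent K-theory. The first term is now well understood. Gritschacher
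\cite{Gr} showed that $E(2,U)$ is the product of the connective covers
$BU\langle2j\rangle$, $j\ge2$, and Gritschacher and Hausmann \cite{GH} computed
the homotopy groups of $B(2,O)$. We know of no corresponding calculation for
any $q\ge3$. Two questions present themselves: what does the filtration converge
to, and what are its later terms? Put
\[
\Pi(G)=\prod_j K(\Q^{\,j-1},2j),
\]
where $j$ runs through all integers $\ge2$ for $G=U,SU$, and through the even
integers $\ge2$ for $G=O,SO,Sp$.

\begin{theorem}\label{thm:limit}
Let $G$ be $U$, $SU$, $O$, $SO$ or $Sp$. The map $B(\infty,G)\to BG$ is an
isomorphism on mod $p$ homology for every prime $p$, and there is an
equivalence of infinite loop spaces
\[
B(\infty,G)\simeq BG\times\Pi(G).
\]
\end{theorem}

Stability is essential here. Antol\'in-Camarena and Villarreal \cite{AV} showed
that the cohomology of $B(q,SU(2))$ with $2$ inverted is independent of $q$, and
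is different from that of $BSU(2)$. Our main result describes the individual terms.

\begin{theorem}\label{thm:terms}
Let $G$ be as above. For $3\le q<\infty$ there are equivalences of infinite loop
spaces, compatible with the filtration,
\[
B(q,G)\simeq BG\times\Pi(G)\times\Omega^\infty\bt_q(G),
\]
where the spectra $\bt_q(G)$ have the following properties.
\begin{enumerate}
\item Their homotopy groups are torsion, and $\hocolim_q\bt_q(G)\simeq*$.
\item They are $K(1)$-acyclic at every prime.
\item $\pi_2\bt_q(G)\ne0$. In fact $\pi_2B(q-1,G)\to\pi_2B(q,G)$ is not
surjective, so the filtration is strict at every step.
\end{enumerate}
\end{theorem}

The bound $q\ge3$ is sharp, because the homotopy groups of $B(2,U)$ are finitely
generated. In Section~\ref{sec:primes} we recall the $ku$-algebra $\bk_q(U)$
whose augmentation ideal represents $q$-nilpotent K-theory. Let $\beta$ be the
Bott class.

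\begin{corollary}\label{cor:ring}
For $3\le q\le\infty$ there is an isomorphism of graded rings
\[
\pi_*\bk_q(U)/\mathrm{torsion}\;\cong\;\bigoplus_{j\ge0}\beta^j\cdot
\{f\in\Q[x]\ :\ \deg f\le j,\ f(0),f(1)\in\Z\},
\]
and an element of $\pi_*\bk_q(U)$ is torsion if and only if it is killed by a
power of $\beta$. In particular $\bk_q(U)[\beta^{-1}]$ is independent of $q\ge3$.
\end{corollary}

For $q=2$, Gritschacher's theorem gives instead the polynomials that take
integer values at \emph{all} integers. We do not compute the torsion groups
$\pi_*\bt_q(G)$ in general, and this is what separates Theorem~\ref{thm:terms}
from a complete description of the finite stages. They are already large in the
first case: we show that
$\pi_2B(3,U)\cong\Z\oplus\bigoplus_p\bigoplus_{k\ge1}\Z/p$.

The paper \cite{AGLT} also filters $Q_0(\S^0)$ and $BGL_\infty(R)^+$ by homotopy
colimits over the category $\mathbb I$ of finite sets and injections.

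\begin{theorem}\label{thm:discrete}
Let $G_m=\Sigma_m$, or let $G_m=GL_m(R)$ for a finite ring $R$. Then
$B(\infty,G_\infty)\to BG_\infty$ is an isomorphism on integral homology.
Consequently the union over $q$ of the spaces $\hocolim_{\mathbb I}B(q,G_-)$
is equivalent to $Q_0(\S^0)$, respectively to $BGL_\infty(R)^+$.
\end{theorem}

Convergence comes from the fact that a wreath product of a $p$-group with
$\Z/p$ is again a $p$-group. The factor $\Pi(G)$ comes from the projective
representations of $\Z^2$ and $\Z^3$, which make a generator of $\pi_4E(2,U)$
infinitely divisible in $\pi_4E(3,U)$. As in \cite{Gr}, we study the unitary case
through Lawson's work on deformation K-theory \cite{La1,La2}.

Section~\ref{sec:primes} compares $B(q,G)$ with simpler spaces, rationally and at
each prime, and introduces the spectra. Theorems~\ref{thm:limit} and
\ref{thm:discrete} are proved in Section~\ref{sec:limit}. The splitting of
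Theorem~\ref{thm:terms} and part (1) are proved in Section~\ref{sec:heis}, part (2)
in Section~\ref{sec:periodic}, and part (3) in Section~\ref{sec:torsion}.

\section{Nilpotent tuples, one prime at a time}\label{sec:primes}

A \emph{mod $p$} (or \emph{rational}) \emph{equivalence} is a map inducing an
isomorphism on homology with coefficients in $\F_p$ (or $\Q$). Realizations and
increasing unions are treated as homotopy colimits, which is harmless because
the inclusions involved are cofibrations. Diagrams of spectra are homotopy
coherent.

\subsection{Compact Lie groups}
Let $G$ be a compact Lie group and $2\le q\le\infty$. Let $\Bp_n(q,G)$ be the set
of $n$-tuples generating a finite $p$-group of class less than $q$,
\emph{topologized as the disjoint union of its $G$-conjugacy classes}. Let
$\Bp(q,G)$ be the realization, and put $\Bp G=\Bp(\infty,G)$.

\begin{proposition}\label{prop:local}
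The map $B(2,G)\to B(q,G)$ is a rational equivalence, and the map
$\Bp(q,G)\to B(q,G)$ is a mod $p$ equivalence.
\end{proposition}

For $q=2$ the second statement is due to Okay and Williams \cite{OW}; see
\cite{Ok} for finite groups. The first is in \cite{AV} for $SU(2)$. Our proof
adapts the decomposition by subgroups used in \cite{AG,OW}.

\begin{lemma}\label{lem:nil}
Let $N$ be a compact nilpotent Lie group. Then $N$ has finitely many elements of
each finite order. The elements of $p$-power order form a locally finite
subgroup $N_p$, and if $N_p$ is made discrete then $BN_p\to BN$ is a mod $p$
equivalence. The map $B(2,N)\to BN$ is a rational equivalence.
\end{lemma}

\begin{proof}
The identity component $N_0$ is a torus. The group $N$ acts on its Lie algebra
unipotently and through a finite group, so $N_0$ is central. This gives the first
statement. In a nilpotent group the elements of $p$-power order form a locally
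finite subgroup. Since $N_0$ is central and divisible, $N_p$ is a central
extension of the Sylow $p$-subgroup of $\pi_0N$ by $(N_0)_p$. This Sylow subgroup
is a direct factor of $\pi_0N$, and $B(N_0)_p\to BN_0$ is a mod $p$ equivalence,
so the second statement follows from the Serre spectral sequence.

Finally, $B(2,N)$ is the union of the spaces $BA$ for the finitely many abelian
subgroups $A$ containing $N_0$. These subgroups are closed under intersection,
and the maps $BN_0\to BA$ and $BN_0\to BN$ are rational equivalences. Apply
Mayer--Vietoris.
\end{proof}

Call a set $\cN$ of closed nilpotent subgroups of $G$ \emph{admissible} if it is
closed under conjugation and under intersection of two members, and consists of
finitely many conjugacy classes. We use repeatedly that a smooth action of a
compact Lie group on a closed manifold has finitely many orbit types \cite{Br}.

\begin{lemma}\label{lem:family}
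For $q<\infty$ there is an admissible set of subgroups of class less than $q$
such that every subgroup of $G$ of class less than $q$ lies in one of its members.
\end{lemma}

\begin{proof}
Let $N\subset U(d)$ be irreducible, of class less than $q$, and contain the
scalars. Its ascending central series $Z_j$ begins with $Z_1=U(1)$. Commutators
embed $Z_{j+1}/Z_j$ in $\Hom(N,Z_j/Z_{j-1})$, and a scalar commutator is a $d$-th
root of unity. Hence every $Z_{j+1}/Z_j$ with $j\ge1$ has exponent dividing $d$.
By Burnside's theorem on linear groups of finite exponent, $N/U(1)\subset PU(d)$
is finite, of order bounded in terms of $d$ and $q$. A compact Lie group has
finitely many conjugacy classes of subgroups of a given finite order, so there
are finitely many such $N$ up to conjugacy.

Embed $G$ in $U(m)$. Decomposing $\C^m$ into irreducibles, we find closed subgroups
$M_1,\dots,M_r\subset U(m)$ of class less than $q$ such that every subgroup of
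class less than $q$ is conjugate into one of them. Let $\cN$ consist of the
intersections of $G$ with finitely many, and at least one, of the conjugates of
the $M_i$. We claim that for every closed $H\subset G$, the intersections of $H$
with finitely many conjugates of the $M_i$ fall into finitely many $H$-conjugacy
classes. This holds for intersections with a single conjugate $M$, which are the
isotropy groups of $H$ on $\coprod U(m)/M_i$. Any intersection other than $H$ is
an intersection formed inside some $H\cap M\ne H$. The claim follows by
induction, since closed subgroups satisfy the descending chain condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We may assume $q<\infty$. For admissible $\cN$ let
$X_n(\cN)=\bigcup_{N\in\cN}N^n\subset G^n$. In the rational case let $X'_n(\cN)$ be
the subspace of commuting tuples. In the mod $p$ case let it be the subset of
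tuples generating a finite $p$-group, topologized as a disjoint union of
conjugacy classes. By Lemma~\ref{lem:family} it suffices to show that
$|X'(\cN)|\to|X(\cN)|$ is always an equivalence of the stated kind. We induct on
the maximal length of a chain in $\cN$, for all $G$ at once, and then on the
number of conjugacy classes. The empty set is trivial.

Let $N\in\cN$ be maximal, with normalizer $W$. Let $\cN_1$ be $\cN$ with the
conjugates of $N$ removed, and let $\cN_2$ consist of the members of $\cN$
properly contained in $N$. Then $\cN_1$ is admissible in $G$. The set $\cN_2$ is
admissible in $W$, because its members are isotropy groups for the action of $N$
on finitely many manifolds $G/M$. A tuple in $N^n$ that is not in $X_n(\cN_2)$
lies in no other member of $\cN$. Therefore
\[
G\times_W\bigl(X_n(\{N\}),X_n(\cN_2)\bigr)\longrightarrow
\bigl(X_n(\cN),X_n(\cN_1)\bigr)
\]
is a relative homeomorphism, and the same holds for $X'$. These maps are
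isomorphisms on homology. Indeed, the pairs on the right are compact and
semialgebraic and those on the left are bundles of such pairs over $G/W$, except
for $X'$ in the mod $p$ case, where each subspace is a union of components.

The assertion holds for $\cN_1$ and $\cN_2$ by induction. It holds for $\{N\}$ in
$W$ by Lemma~\ref{lem:nil}; note that the $W$-conjugacy classes in $N_p$ are
finite, so that $X'_n(\{N\})=(N_p)^n$ is discrete in the mod $p$ case. The Serre
spectral sequence over $G/W$ and the five lemma complete the induction.
\end{proof}

\subsection{The spectra}
By a \emph{system of groups} we mean a permutative topological category with
object monoid $(\mathbb N,+)$ whose only morphisms are the automorphisms of the
objects $m$, forming compact Lie groups $G_m$. It comes with block sums and with
homomorphisms $G_n\wr\Sigma_d\to G_{nd}$. Examples are $U(m)$, $O(m)$, $Sp(m)$,
$SU(2m)$, $SO(2m)$, $\Sigma_m$, and $GL_m(R)$ for a finite ring $R$. The subscript
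$\infty$ denotes the colimit over $m$.

Write $\bK(M)$ for the connective spectrum of an $E_\infty$-space $M$. The functor
$\bK$ preserves realizations, rational equivalences and mod $p$ equivalences.
Let $X_m$ be one of $B(q,G_m)$, $\Bp(q,G_m)$ or $BG_m$, with the conjugation
action of $G_m$. Block sum makes $M=\coprod_m(X_m)_{hG_m}$ an $E_\infty$-space.
Let $\mathbf f$ be the fiber of the split map $\bK(M)\to\bK(\coprod BG_m)$.

\begin{lemma}\label{lem:fiber}
If $G_\infty$ acts trivially on the homology of $X_\infty$ with coefficients in a
field, then $X_\infty\to\Omega^\infty\mathbf f$ is an isomorphism, and
$X_\infty\to\Omega^\infty_0\bK(M)$ is injective, on homology with these
coefficients.
\end{lemma}

\begin{proof}
The fibration $X_\infty\to(X_\infty)_{hG_\infty}\to BG_\infty$ maps to the trivial
fibration $\Omega^\infty\mathbf f\to\Omega_0^\infty\bK(M)\to
\Omega^\infty_0\bK(\coprod BG_m)$. By the group completion theorem \cite{MS} this is
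a homology isomorphism on total spaces and on bases. Now apply Zeeman's
comparison theorem.
\end{proof}

For $G=U,O,Sp$ define
\[
\bk_q(G)=\bK\Bigl(\coprod_mB(q,G_m)_{hG_m}\Bigr),\qquad
\be_q(G)=\fib\Bigl(\bk_q(G)\to\bK\bigl(\coprod_m(BG_m)_{hG_m}\bigr)\Bigr).
\]
Lemma~\ref{lem:fiber} applies, because $U(m)$ and $Sp(m)$ are connected and
$O(2m+1)=SO(2m+1)\times\{\pm I\}$. As $B(q,G)$ is an H-space \cite{AGLT}, we get
$\Omega^\infty\mathbf f\simeq B(q,G)$ and $\Omega^\infty\be_q(G)\simeq E(q,G)$. These
are the infinite loop structures of \cite{AGLT}, which are defined in the same
way with $\Sigma_m$-orbits in place of $G_m$-orbits; the inclusions
$\Sigma_m\subset G_m$ give the comparison.

The remaining two groups give nothing new. The product decomposition of
$O(2m+1)$ shows that $E(q,SO)\simeq E(q,O)$. Multiplying by scalars shows that
$\det\colon B_n(q,U(m))\to U(1)^n$ is a fiber bundle with fiber $B_n(q,SU(m))$. Its
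base is connected for each $n$, so $B(q,SU(m))\to B(q,U(m))\to BU(1)$ is a homotopy
fibration, and $E(q,SU)\simeq E(q,U)$. We accordingly put $\be_q(SU)=\be_q(U)$ and
$\be_q(SO)=\be_q(O)$.

A model for $E(q,G_m)$ has as $n$-simplices the tuples $(g_0,\dots,g_n)$ for which the
$g_i^{-1}g_j$ generate a group of class less than $q$. The group $G_m\times G_m$
acts by $(a,b)\cdot g_i=bg_ia^{-1}$, with homotopy orbits $B(q,G_m)_{hG_m}$. For $G=U$
the tensor product makes $\bk_q(U)$ a commutative $ku$-algebra \cite{La1,Gr}, and
the projections to the two factors of $BU(m)\times BU(m)$ give ring maps
\[
\epsilon_0,\epsilon_1\colon\bk_q(U)\to ku .
\]
Here $\epsilon_0$ is the augmentation, and $\be_q(U)$ is the fiber of
$(\epsilon_0,\epsilon_1)\colon\bk_q(U)\to ku\times_{H\Z}ku$. Inverting all the $g_i$
defines ring involutions of the $\bk_q(U)$, compatible in $q$, which interchange
$\epsilon_0$ and $\epsilon_1$.

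Gritschacher \cite[Thm.~2.11]{Gr} proved that $\bk_2(U)\simeq ku\wedge BU(1)_+$ as
commutative $ku$-algebras. By the classical description of $ku_*BU(1)$, the odd
homotopy groups vanish and
\begin{equation}\label{eq:Gr}
\pi_{2j}\bk_2(U)=\beta^j\cdot\{f\in\Q[x]\ :\ \deg f\le j,\ f(\Z)\subset\Z\},
\end{equation}
with $\epsilon_0$ and $\epsilon_1$ given by evaluation at $0$ and $1$. Thus
$\pi_4\be_2(U)$ is infinite cyclic on $v=\beta^2\binom x2$, and
$\pi_*\be_2(U)\otimes\Q$ is free on $v$ over $\pi_*\bk_2(U)\otimes\Q$.

\begin{lemma}\label{lem:rational}
For $2\le q\le\infty$ the map $\be_2(G)\to\be_q(G)$ is a rational equivalence, and
$\pi_*\be_q(G)\otimes\Q\cong\pi_*\Pi(G)$. For $G=O,Sp$ there are maps
$r\colon\be_q(U)\to\be_q(G)$ that are surjective on rational homotopy.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:local}, and the case $G=U$ of
the second from \eqref{eq:Gr}. Extension and restriction of scalars give maps
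$c\colon\be_q(G)\to\be_q(U)$ and $r$ with $rc=2$ and $cr=1+\tau$, where $\tau$ is
complex conjugation. So $\pi_*\be_q(G)\otimes\Q$ is the space of $\tau$-invariants.
The ring $\pi_*\bk_2(U)\otimes\Q$ is generated by $\pi_2=\pi_2(BU\times BU)$, on
which $\tau=-1$. Hence $\tau=(-1)^j$ in degree $2j$.
\end{proof}

\section{Identifying the limit of the filtration}\label{sec:limit}

\begin{theorem}\label{thm:p}
For every system of groups and every prime $p$, the map
$\Bp G_\infty\to BG_\infty$ is a mod $p$ equivalence.
\end{theorem}

The point is to show that the maps from the classifying spaces of finite
$p$-subgroups of $G_n$ to the group completion are invariant under conjugation
in a coherent way, so that they assemble over the orbit category to a map out of
$BG_n$.

\subsection{The orbit category}
Let $G$ be a compact Lie group. Let $\cO$ be the topological category of orbits
$G/P$, with $P$ a finite $p$-subgroup, and $G$-maps. The $G$-space
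$\mathcal E=\hocolim_{\cO}G/P$ has contractible fixed sets for finite $p$-subgroups and
empty fixed sets for all other closed subgroups, and $\mathcal E/G=B\cO$.

\begin{lemma}\label{lem:orbit}
The space $B\cO$ is mod $p$ acyclic, and $\Bp G\to BG$ is surjective on mod $p$
homology.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus and let $N\subset N_G(T)$ be the preimage of a Sylow
$p$-subgroup of $N_G(T)/T$. Then $\chi(G/N)$ is prime to $p$. For any $G$-complex
$X$, Oliver's transfer \cite{Ol,LMM} is a map $H^*(X/N)\to H^*(X/G)$ whose
composite with pullback is multiplication by $\chi(G/N)$. For the first claim it
therefore suffices to treat $\mathcal E/N$.

The class of the extension $T\to N\to N/T$ is killed by $|N/T|$. Hence there is a
finite $p$-subgroup $P$ with $PT=N$. Put $P_k=P\cdot T[p^k]$ for large $k$, and let
$Z$ be the mapping telescope of the orbits $N/P_k=T/T[p^k]$. It is a telescope of
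$p$-th power maps of a torus, so it is finite dimensional and mod $p$ acyclic. By
Smith theory $Z^Q$ is mod $p$ acyclic for each finite $p$-subgroup $Q\subset N$. The
$N$-map $Z\to\mathcal E$ is thus a mod $p$ equivalence on all fixed sets, and hence on
orbit spaces. But $Z/N$ is a ray.

The map $B(\bigcup P_k)\to BN$ has homotopy fiber $Z$, so it is a mod $p$
equivalence. The map $BN\to BG$ is onto in mod $p$ homology by the Becker--Gottlieb
transfer. The composite factors through $\Bp G$.
\end{proof}

\subsection{A functor of two variables}
For finite sets $S,S'$ let $\Ep(S,S')$ be the realization of the simplicial set
whose $n$-simplices are the tuples $(w_0,\dots,w_n)$ of bijections $S\to S'$ such
that the $w_i^{-1}w_j$ generate a $p$-group. Given spaces $A$ and $B$, consider the
topological groupoid with objects
\[
(S,S',x,a,b),\qquad x\in\Ep(S,S'),\quad a\colon S\to A,\quad b\colon S'\to B,
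\]
whose morphisms are pairs of bijections preserving these data. We call $a$ and
$b$ the labels. Disjoint union makes this groupoid symmetric monoidal. Its
classifying space is
\[
M(A,B)=\coprod_d\bigl(\Ep\Sigma_d\times A^d\times B^d\bigr)_{h(\Sigma_d\times\Sigma_d)},
\]
where $\Ep\Sigma_d$ is the case $S=S'=\{1,\dots,d\}$. Put $Y(A,B)=\bK(M(A,B))$.

\begin{lemma}\label{lem:square}
For non-empty $A$ and $B$ the following square is homotopy cartesian:
\[
\begin{CD}
Y(A,B)@>>>Y(*,B)\\ @VVV @VVV\\ Y(A,*)@>>>Y(*,*).
\end{CD}
\]
\end{lemma}

\begin{proof}
Choose base points. Let $e_A$ be the endomorphism of $Y(A,B)$ that keeps the labels
in $A$ and replaces those in $B$ by the base point, and define $e_B$ symmetrically.
On homotopy groups these are commuting idempotents. The images of $e_A$, $e_B$ and
$e_Ae_B$ are the homotopy groups of the other three corners. It suffices to show
that $(1-e_A)(1-e_B)=0$.

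Let $C=\Z/p$, and let $\gamma\colon[0,1]\to\Ep(C,C)$ be the edge from the identity
to the translation $i\mapsto i+1$. The Cartesian product of bijections gives a map
$\Ep(S,S')\times\Ep(C,C)\to\Ep(S\times C,S'\times C)$. Define
\[
H_t(S,S',x,a,b)=(S\times C,\ S'\times C,\ x\times\gamma(t),\ a^0,\ b^0),
\]
where $a^0$ and $b^0$ agree with $a$ and $b$ on $S\times\{0\}$ and $S'\times\{0\}$,
and take the value $*$ elsewhere. This is a continuous family of symmetric monoidal
functors, so $H_0$ and $H_1$ induce homotopic maps of spectra.

At $t=0$ the sheet $S\times\{i\}$ is matched with $S'\times\{i\}$, so $H_0$ induces
$1+(p-1)e_Ae_B$. At $t=1$ it is matched with $S'\times\{i+1\}$. The sheet $i=0$ then
carries only the labels $a$, the sheet $i=-1$ carries only the labels $b$, and the
others carry none. So $H_1$ induces $e_A+e_B+(p-2)e_Ae_B$. Equating the two gives
the claim.
\end{proof}

The homotopy just used needs base points, but the square is natural for unbased
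maps. This is the source of the coherence that we need.

\subsection{Assembly}
For a compact Lie group $W$ and a $W$-space $Z$, consider the simplicial space of
tuples $(z;w_0,\dots,w_n)$ such that $w_0z=\dots=w_nz$ and the $w_i^{-1}w_j$ generate
a finite $p$-group. It is topologized as a subspace of $Z\times W\times\Bp_nW$. Let
$W\times W$ act by $(a,b)\cdot(z;w_i)=(az;bw_ia^{-1})$, and let $D(W;Z)$ be the homotopy
orbit space of the realization. The points $z$ and $w_0z$ define maps
\[
s,t\colon D(W;Z)\to Z_{hW}.
\]
Dividing first by the free action of the second factor gives
\begin{equation}\label{eq:D}
D(W;Z)\simeq\Bigl|\,n\mapsto\coprod_{[\rho]}(Z^\rho)_{hC_W(\rho)}\Bigr|,
\end{equation}
where $[\rho]$ runs through the conjugacy classes in $\Bp_nW$. In particular
$D(W;*)\simeq(\Bp W)_{hW}$. The fiber of $s$ is then $\Bp W$, and on it $t$ is the
usual map to $BW$. Also $D(W;W/H)\simeq D(H;*)$ for a closed subgroup $H$.

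Now fix a system of groups and put $\bk^{(p)}=\bK(\coprod_mD(G_m;*))$.

\begin{proposition}\label{prop:factor}
For $G=G_n$, the composite
$\Sigma^\infty\Bp G\to\bk^{(p)}\to(\bk^{(p)})^\wedge_p$, given by $x\mapsto[x]-[*]$,
factors up to homotopy through $\Sigma^\infty\Bp G\to\Sigma^\infty BG$.
\end{proposition}

\begin{proof}
For a $G$-space $Z$ write $\bar Z=Z_{hG}$ and
$M(Z)=\coprod_dD(G\wr\Sigma_d;Z^d)$. There are natural $E_\infty$-maps
\[
\coprod_mD(G_m;*)\longleftarrow M(Z)\stackrel{\kappa}{\longrightarrow}M(\bar Z,\bar Z).
\]
The left one is induced by $Z\to*$ and $G\wr\Sigma_d\to G_{nd}$. The map $\kappa$
records the images of the $w_i$ in $\Sigma_d$ together with the points
$z,w_0z\in Z^d$. For $d=1$ it is $(s,t)$.

If $Z=G/P$ is in $\cO$, then $\kappa$ is an equivalence. Indeed,
$Z^d=(G\wr\Sigma_d)/H$ with $H=P\wr\Sigma_d$, so we may assume that $G=P$ and $Z=*$.
A subgroup of $H$ is a $p$-group exactly when its image in $\Sigma_d$ is one. Hence
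the simplicial set defining $D(H;*)$ is the pullback to $\Ep\Sigma_d$ of the trivial
Kan fibration $EH\to E\Sigma_d$. It remains to note that
$(\Ep\Sigma_d)_{h(H\times H)}$ is the $d$-th component of $M(BP,BP)$.

Define functors of $Z$ by
\begin{align*}
U(Z)&=\fib\bigl(\Sigma^\infty_+D(G;Z)\stackrel{s}{\to}\Sigma^\infty_+\bar Z\bigr),&
V(Z)&=\fib\bigl(\Sigma^\infty_+\bar Z\to\S\bigr),\\
\Phi(Z)&=\fib\bigl(\bK(M(Z))\to Y(\bar Z,*)\bigr),&
\Psi(Z)&=\fib\bigl(Y(*,\bar Z)\to Y(*,*)\bigr).
\end{align*}
The inclusions of the components $d=1$ give a natural commutative diagram
\[
\begin{CD}
U(Z)@>>>\Phi(Z)@>>>\bk^{(p)}\\ @VtVV @VVV\\ V(Z)@>>>\Psi(Z).
\end{CD}
\]
For $Z\in\cO$ the map $\Phi(Z)\to\Psi(Z)$ is an equivalence, by
Lemma~\ref{lem:square} and the previous paragraph. Take homotopy colimits over
$\cO$, denoted by a subscript. It follows that $U_\cO\to\bk^{(p)}$ factors through
$t\colon U_\cO\to V_\cO$.

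By \eqref{eq:D} we have $U_\cO\simeq U(\mathcal E)\simeq U(*)$. Moreover $V_\cO$ is the
fiber of $\Sigma^\infty_+BG\to\Sigma^\infty_+B\cO$, so by Lemma~\ref{lem:orbit} the
map $V_\cO\to V(*)\simeq\Sigma^\infty BG$ is an equivalence after $p$-completion. Thus
$U(*)\to(\bk^{(p)})^\wedge_p$ factors through $t\colon U(*)\to\Sigma^\infty BG$.
Precompose with the map $\Sigma^\infty\Bp G\to U(*)$ given by the inclusion of the
fiber of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
All homology is mod $p$. Surjectivity holds by Lemma~\ref{lem:orbit}.

We show first that $G_\infty$ acts trivially on $H_*(\Bp G_\infty)$, by the familiar
device of moving a class to another block. Let $i\colon G_n\to G_{np}$ be the
inclusion of the first block and let $c\in G_{np}$ permute the $p$ blocks cyclically.
If $P\subset G_n$ is a finite $p$-group, then $i(P)$ and $c$ generate a quotient of
$P\wr\Z/p$. So the standard simplicial homotopy from $i$ to its conjugate by $c$ takes
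place in $\Bp G_{np}$. It is continuous, being equivariant for the diagonal copy of
$G_n$, which centralizes $c$. Thus each class from $\Bp G_n$ is homologous to a class in
the second block, which is fixed by $i(G_n)$.

By Lemma~\ref{lem:fiber}, $H_*(\Bp G_\infty)$ therefore injects into
$H_*(\Omega^\infty_0\bk^{(p)})$. Since $\pi_0\bk^{(p)}=\Z$, the latter is unchanged when
$\bk^{(p)}$ is $p$-completed. Proposition~\ref{prop:factor} now shows that a class in
$H_*(\Bp G_n)$ which vanishes in $H_*(BG_n)$ also vanishes in $H_*(\Bp G_\infty)$. This
proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Theorem~\ref{thm:p} and Proposition~\ref{prop:local}, $B(\infty,G)\to BG$ is a mod $p$
equivalence for all $p$. It is a map of connected infinite loop spaces, so the
homotopy groups of $\be_\infty(G)$ are rational vector spaces. They are given by
Lemma~\ref{lem:rational}, and a rational spectrum is a wedge of Eilenberg--Mac Lane
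spectra. Now use \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
The map is a mod $p$ equivalence for all $p$, as above. Both spaces are rationally
acyclic, since $B(\infty,G_m)$ is a finite union of classifying spaces of finite
groups, closed under intersection. So the map is an integral homology isomorphism, and
remains one on $\Sigma_\infty$-homotopy orbits. By the group completion theorem,
\[
\bK\Bigl(\coprod_mB(\infty,G_m)_{h\Sigma_m}\Bigr)\longrightarrow
\bK\Bigl(\coprod_m(BG_m)_{h\Sigma_m}\Bigr)
\]
is an equivalence. Pass to the fibers over $\bK(\coprod B\Sigma_m)$. By
\cite[Sections 3 and 4]{AGLT} their infinite loop spaces are the union of the
$\hocolim_{\mathbb I}B(q,G_-)$ and $BG_\infty^+$ respectively.
\end{proof}

\section{Heisenberg groups and the splitting}\label{sec:heis}

\subsection{Deformation K-theory}
For a finitely generated group $\Gamma$ let
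\[
\Kdef(\Gamma)=\bK\Bigl(\coprod_m\Hom(\Gamma,U(m))_{hU(m)}\Bigr).
\]
We need the following results of Lawson \cite{La1,La2}. The spectrum $\Kdef(\Gamma)$
is a commutative $ku$-algebra, and the cofiber of multiplication by $\beta$ is naturally
the spectrum of the topological abelian monoid of isomorphism classes of unitary
representations. The ring $\pi_*\Kdef(\Z^n)$ is an exterior algebra over $\Z[\beta]$ on
classes $x_1,\dots,x_n$ of degree one, and $\pi_*\Kdef(F_n)$ is its quotient by the
products $x_ix_j$.

We have $\bk_q(U)=|n\mapsto\Kdef(F_n/\Gamma^q_n)|$, and $\be_q(U)$ is the realization of
\[
\be_{q,n}=\fib\bigl(\Kdef(F_n/\Gamma^q_n)\to\Kdef(F_n)\bigr).
\]
This map is onto on homotopy groups, so $\pi_*\be_{q,n}$ is its kernel. Since
$\be_{q,0}$ and $\be_{q,1}$ are contractible, the skeletal spectral sequence has an edge
homomorphism
\begin{equation}\label{eq:edge}
\operatorname{coker}\Bigl(\sum(-1)^id_i\colon\pi_t\be_{q,3}\to\pi_t\be_{q,2}\Bigr)
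\longrightarrow\pi_{t+2}\be_q(U).
\end{equation}
It is an isomorphism for $t=0$. For $q=2$ it is also an isomorphism for $t=2$, because
the $\be_{2,n}$ are $1$-connected. Hence $x_1x_2\in\pi_2\be_{2,2}$ represents $\pm v$.

\subsection{Representations of class two}
Let $H_n=F_n/\Gamma^3_n$ and $A=\Z^n$, so that $H_n$ is a central extension of $A$ by
$\Lambda^2A$. In an irreducible finite dimensional unitary representation, $\Lambda^2A$
acts by a character $\omega$ of order dividing the dimension. Therefore
$\Kdef(H_n)=\bigvee_\omega\bK_\omega$, indexed by the characters of finite order, where
$\bK_\omega$ is built from the representations in which $\Lambda^2A$ acts by $\omega$.

Regard $\omega$ as an alternating form on $A$, and let $d^2$ be the index of its radical.
By the Stone--von Neumann theorem the irreducible representations belonging to $\omega$
have dimension $d$, and they form a single orbit $T_\omega$ under twisting by
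$\widehat A=\Hom(A,U(1))$, with stabilizer of order $d^2$. The monoid of isomorphism
classes is the free topological abelian monoid on the torus $T_\omega$. So the cofiber of
$\beta$ on $\bK_\omega$ is $H\Z\wedge T_{\omega+}$. In particular $\pi_0\bK_\omega$ is
infinite cyclic on any irreducible $\rho$, and there is an exact sequence
\begin{equation}\label{eq:bott}
0\to\pi_0\bK_\omega\stackrel{\beta}{\to}\pi_2\bK_\omega\to H_2(T_\omega;\Z)\to0 .
\end{equation}
Injectivity on the left is seen by restricting to the trivial group.

Let $\theta\colon\Lambda^2A\to\Q$ be a homomorphism with $\omega=e^{2\pi i\theta}$. Let
$\widetilde H_n$ be the Lie group obtained from $H_n$ by enlarging the central subgroup
$\Lambda^2A$ to $\Lambda^2A\otimes\R$. Then $B\widetilde H_n\simeq BA$. A representation
belonging to $\omega$ extends to $\widetilde H_n$, by letting $\Lambda^2A\otimes\R$ act
through $e^{2\pi i\theta}$, and so defines a vector bundle on $BA$. This construction is
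continuous and additive, and it gives a homomorphism
\[
\alpha_\theta\colon\pi_j\bK_\omega\to K^{-j}(BA).
\]
It is natural for homomorphisms $H_m\to H_n$, and
$\alpha_\theta(\rho\cdot x)=\alpha_\theta(\rho)\alpha_0(x)$ for $x\in\pi_*\Kdef(A)$. The
map $\alpha_\theta$ is a twisted form of the topological Atiyah--Segal map \cite{Ra}. The
next lemma is suggested by Elliott's description of the K-theory of noncommutative tori
\cite{El}; the groups $\pi_*\Kdef(H_2)$ were computed in \cite{La2}.

\begin{lemma}\label{lem:alpha}
For $n\le3$ the map $\alpha_\theta\colon\pi_2\bK_\omega\to K^{-2}(BA)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\alpha_0$ is multiplicative and sends the $x_i$ to the standard generators of
$K^{-1}(BA)$. For $n\le3$ both groups therefore have the basis $\beta$, $x_ix_j$, which
settles the case $\theta=0$. So let $n=2$ or $3$, and consider the subgroup
$I=\rho\cdot\pi_2\Kdef(A)$ of $\pi_2\bK_\omega$.

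Multiplication by $\rho$ maps the sequence \eqref{eq:bott} for the trivial character to
the sequence for $\omega$. It is an isomorphism on the left. On the right it is induced by
the covering $\widehat A\to T_\omega$ of degree $d^2$, so its image has index $d^{2(n-1)}$.
Hence $I$ has index $d^{2(n-1)}$ in the torsion-free group $\pi_2\bK_\omega$.

On the other hand $\alpha_\theta(\rho)$ has rank $d$. Multiplication by it on $K^{-2}(BA)$ is
triangular with diagonal entries $d$. So $\alpha_\theta$ is injective on $I$, and
$\alpha_\theta(I)$ has index $d^{1+\binom n2}$. The two indices agree for $n=2$ and $n=3$.
\end{proof}

\begin{proposition}\label{prop:div}
There is a homomorphism $\Q\to\pi_4\be_3(U)$ taking $1$ to the image of $v$.
\end{proposition}

\begin{proof}
For $n\le3$ and $\theta\colon\Lambda^2\Z^n\to\Q$ put
\[
u_\theta=\alpha_\theta^{-1}(\beta)-\beta\in\pi_2\Kdef(H_n).
\]
Then $u_0=0$, and $f^*u_\theta=u_{f^*\theta}$ for every homomorphism $f\colon H_m\to H_n$
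with $m\le3$. In particular $u_\theta$ restricts to zero on the trivial group, so it lies
in $\pi_2\be_{3,n}$. For $n=2$ we identify $\theta$ with a rational number, and let
$\varphi(\theta)\in\pi_4\be_3(U)$ be the image of $u_\theta$ under \eqref{eq:edge}.

Given $a,b\in\Q$, define $\theta$ on $\Lambda^2\Z^3$ by $\theta_{12}=0$, $\theta_{13}=a$ and
$\theta_{23}=b$. Its four faces are $b$, $a+b$, $a$ and $0$. So
$\varphi(a+b)=\varphi(a)+\varphi(b)$.

Finally take $n=2$ and $\theta=1$. Then $\omega$ is trivial and $\alpha_1=[\ell]\cdot\alpha_0$,
where the line bundle $\ell$ comes from the character
$\widetilde H_2\to\widetilde H_2/H_2=U(1)$. The circle bundle of $\ell$ is the Heisenberg
manifold $BH_2$, which has Euler number $\pm1$. Hence $u_1=\pm x_1x_2$, and
$\varphi(1)=\pm v$.
\end{proof}

\begin{proof}[Proof of the splitting and of Theorem~\ref{thm:terms}(1)]
Let $\S_\Q$ be the rational Moore spectrum. The homomorphism of Proposition~\ref{prop:div}
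is induced by a map $\Sigma^4\S_\Q\to\be_3(U)$. Since $\be_3(U)$ is a $\bk_2(U)$-module,
this extends to a map
\[
\mathbf h(U)=\bk_2(U)\wedge\Sigma^4\S_\Q\longrightarrow\be_3(U).
\]
Its source is rational. It is a rational equivalence, by Lemma~\ref{lem:rational} and because
$\pi_*\be_2(U)\otimes\Q$ is free on $v$. For $G=O$ or $Sp$, compose with the map $r$ of
Lemma~\ref{lem:rational}, and choose a wedge summand $\mathbf h(G)$ of $\mathbf h(U)$ for which
$\mathbf h(G)\to\be_3(G)$ is a rational equivalence.

For $q\ge3$ define $\bt_q(G)$ as the fiber of $\be_q(G)\to\be_\infty(G)$. The spectrum
$\be_\infty(G)$ is rational by Theorem~\ref{thm:limit}, so Lemma~\ref{lem:rational} shows that
this map is the rationalization. Thus $\bt_q(G)$ has torsion homotopy groups, and the colimit
of the $\bt_q(G)$ is contractible. The composite $\mathbf h(G)\to\be_q(G)\to\be_\infty(G)$ is an
equivalence. Hence $\be_q(G)\simeq\be_\infty(G)\vee\bt_q(G)$, compatibly in $q$. Combine this
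with \eqref{eq:split}.
\end{proof}

\section{Periodic nilpotent K-theory}\label{sec:periodic}

Fix a prime $p$ and let $L$ denote $K(1)$-localization. On $ku$-modules it inverts $\beta$ and
then completes at $p$. In this section colimits and tensor products are formed $K(1)$-locally,
and $\bk_q$ means $\bk_q(U)$.

For a finite $p$-group $P$, the Atiyah--Segal theorem \cite{AS} identifies $L\Kdef(P)$ naturally
with the commutative ring spectrum $\mathcal A(P)=KU_p^{BP}$. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:profinite}
L\bk_q\simeq\bigl|\,n\mapsto\colim_P\mathcal A(P)\bigr|,
\end{equation}
where $P$ runs through the finite $p$-group quotients of $F_n/\Gamma^q_n$. The map $\epsilon_0$ is
restriction to the trivial group. The following lemma is a special case of the Eilenberg--Moore
theorems of Hopkins and Lurie \cite{HL}; we include a direct proof.

\begin{lemma}\label{lem:EM}
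For an extension $1\to Z\to P'\to P\to1$ of finite $p$-groups, the natural map
$\mathcal A(P')\otimes_{\mathcal A(P)}KU_p\to\mathcal A(Z)$ is an equivalence.
\end{lemma}

\begin{proof}
Write $Q'$ for the preimage of a subgroup $Q\subset P$. Passing along a subnormal series, it
suffices to show that
\[
\mathcal A(Q')\otimes_{\mathcal A(Q)}\mathcal A(Q_1)\to\mathcal A(Q_1')
\]
is an equivalence when $Q_1$ is normal of index $p$ in $Q$. The group $Q/Q_1=\langle g\rangle$ acts
on this map. Let $\lambda$ be the character of $Q/Q_1$ with $\lambda(g)=e^{2\pi i/p}$. Its unit circle
$S(\lambda)$ is the mapping torus of $g$ acting on $Q/Q_1$. So the fiber of $1-g$ on $\mathcal A(Q_1)$
is $KU_p^{S(\lambda)_{hQ}}$, which by the Thom isomorphism is the cofiber of the Euler class of
$\lambda$ on $\mathcal A(Q)$. The same holds for $Q'$, with the pulled back Thom class. Our map is
therefore an equivalence on the fibers of $1-g$, so $1-g$ is invertible on its cofiber $C$. But
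$g^p=1$, so $1-g$ is nilpotent on $\pi_*(C/p)$. Hence $C/p\simeq*$, and $C\simeq*$.
\end{proof}

\begin{lemma}\label{lem:base}
For $2\le q<\infty$ and $i=0,1$, the unit map
$KU_p\to L\bk_{q+1}\otimes_{L\bk_q,\epsilon_i}KU_p$ is an equivalence.
\end{lemma}

\begin{proof}
By the involution of Section~\ref{sec:primes} we may take $i=0$. Let
$\Lambda_n=\Gamma^q_n/\Gamma^{q+1}_n$. Apply Lemma~\ref{lem:EM} to the finite $p$-group quotients $P'$
of $F_n/\Gamma^{q+1}_n$, with $Z$ the image of $\Lambda_n$. Pro-$p$ completion is exact on finitely
generated nilpotent groups, so the resulting groups $Z$ and $P$ are cofinal among the finite $p$-group
quotients of $\Lambda_n$ and of $F_n/\Gamma^q_n$. For abelian $Z$ we have naturally
$\Kdef(Z)\simeq ku\wedge\Hom(Z,U(1))_+$. Taking colimits and realizations in \eqref{eq:profinite} gives
\[
L\bk_{q+1}\otimes_{L\bk_q,\epsilon_0}KU_p\simeq L(KU\wedge X_+),\qquad
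X=\bigl|\,n\mapsto\Hom(\Lambda_n,\Z/p^\infty)\bigr|.
\]
Here $X$ is the realization of a simplicial torsion abelian group which vanishes in degrees $0$ and $1$.
So it is a weak product of spaces $K(\pi,j)$ with $\pi$ torsion and $j\ge2$. These have trivial reduced
K-homology, by Anderson and Hodgkin \cite{AH}.
\end{proof}

\begin{theorem}\label{thm:K1}
For $3\le q\le\infty$ the map $(\epsilon_0,\epsilon_1)\colon L\bk_q\to KU_p\times KU_p$ is an equivalence.
\end{theorem}

\begin{proof}
By \eqref{eq:Gr} and Mahler's theorem, $\pi_0L\bk_2$ is the ring of continuous functions
$\Z_p\to\Z_p$, and $\pi_1L\bk_2=0$. The homotopy groups of a $p$-complete spectrum admit no non-zero
homomorphism from $\Q$. So Proposition~\ref{prop:div} shows that the function $\binom x2=\beta^{-2}v$
maps to zero in $\pi_0L\bk_3$.

Let $V\subset\Z_p\setminus\{0,1\}$ be compact and open, with characteristic function $1_V$. Then $p^s1_V$
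is a multiple of $\binom x2$ for some $s$. The factor of $L\bk_3$ cut out by the idempotent $1_V$ is thus a
$K(1)$-local $E_\infty$-ring in which $p^s=0$. A rationally trivial $E_\infty$-ring is $K(1)$-acyclic, by the
theorem of Mathew, Naumann and Noel \cite{MNN}, so this factor is zero. Hence all the idempotents $1-1_V$
become units in $L\bk_3$. Inverting them in $L\bk_2$, and completing, yields $KU_p\times KU_p$ through
$(\epsilon_0,\epsilon_1)$. By Lemma~\ref{lem:base},
\[
L\bk_3\simeq L\bk_3\otimes_{L\bk_2}(KU_p\times KU_p)\simeq KU_p\times KU_p .
\]
If the theorem holds for some finite $q\ge3$, then the same formula holds with $\bk_q$ and $\bk_{q+1}$ in
place of $\bk_2$ and $\bk_3$. The case $q=\infty$ follows by passing to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terms}(2)]
The spectrum $\bt_q(G)$ is the fiber of $\bk_q(G)\to\bk_\infty(G)$, so for $G=U$ the claim follows from
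Theorem~\ref{thm:K1}. For $G=O$ or $Sp$, the formula \eqref{eq:profinite} holds with $\mathcal A(P)$ replaced
by $KO_p^{BP}$ or $\Sigma^4KO_p^{BP}$, again by \cite{AS}. Wood's equivalence $KO\wedge C\eta\simeq KU$ then
identifies $L\bk_q(G)\wedge C\eta$ with $L\bk_q(U)$ up to suspension, naturally in $q$. Thus
$L\bt_q(G)\wedge C\eta\simeq*$. Since $\eta$ is nilpotent, $L\bt_q(G)\simeq*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
Rationally $\bk_q$ agrees with $\bk_2$. The image of $\pi_{2j}\bk_q$ in $\beta^j\Q[x]$ consists of polynomials of
degree at most $j$, and these are integral at $0$ and $1$ because $\epsilon_0$ and $\epsilon_1$ are defined on
$\bk_q$. The image contains the integer valued polynomials of degree at most $j$, by \eqref{eq:Gr}. It also contains
all those of degree at most $j$ vanishing at $0$ and $1$, which come from the summand $\mathbf h(U)$. This gives the
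stated ring, on which $\beta$ acts injectively. The torsion subgroup is $\pi_*\bt_q(U)$. The $KU$-module
$\bt_q(U)[\beta^{-1}]$ is rationally trivial and its completion at each prime is trivial, so it is contractible.
\end{proof}

\section{Torsion and strictness of the filtration}\label{sec:torsion}

Fix $3\le q<\infty$, and write $\Gamma^jP$ for the descending central series of a group $P$. Suppose that
$g,h\in U(m)$ generate a finite $2$-group of class less than $q$. Let $V(g,h)\subset\C^m$ be the orthogonal
complement of the subspace fixed by $\Gamma^{q-1}\langle g,h\rangle$. It is a representation of $\langle g,h\rangle$
with no one dimensional summand, so its dimension is even. Put
\[
c(g,h)=\tfrac12\dim V(g,h)\in\F_2 .
\]
This function is invariant under conjugation and stabilization, and it vanishes if $\langle g,h\rangle$ has class less
than $q-1$.

\begin{lemma}\label{lem:cocycle}
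If $g,h,k$ generate a finite $2$-group $P$ of class less than $q$, then
\[
c(h,k)+c(gh,k)+c(g,hk)+c(g,h)=0 .
\]
\end{lemma}

\begin{proof}
By additivity we may assume that $P$ acts irreducibly on $\C^m$. The central subgroup $\Gamma^{q-1}P$ acts by scalars,
so each of the four spaces $V(-,-)$ is $0$ or $\C^m$. As $m$ is a power of $2$, all terms vanish unless $m=2$.

In that case $P$ is monomial, and $[P,P]$ consists of matrices $\diag(z,z^{-1})$. Every non-abelian subgroup $P_1$
contains an antidiagonal matrix, which inverts these. Hence $\Gamma^jP_1$ consists of the $2^{j-2}$-th powers in
$[P_1,P_1]$ for $j\ge2$. Since $\Gamma^qP=1$, the formula $\phi(u)=u^{2^{q-3}}$ defines a conjugation invariant
homomorphism $[P,P]\to\{\pm1\}$. The commutator subgroup of $\langle g,h\rangle$ is generated by $[g,h]$, so
$(-1)^{c(g,h)}=\phi([g,h])$. This expression is bimultiplicative on $P\times P$, and hence a cocycle.
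\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terms}(3)]
By Lemma~\ref{lem:cocycle} and Proposition~\ref{prop:local}, $c$ defines a class in
\[
H^2\bigl(B^{(2)}(q,U),B^{(2)}(q-1,U);\F_2\bigr)\cong H^2\bigl(B(q,U),B(q-1,U);\F_2\bigr).
\]
Every $2$-simplex $(g,h)$ is a relative cycle, since its edges lie in $B(2,U)$. The class takes the value $1$ on a pair
generating a $2$-subgroup of $U(2)$ of class exactly $q-1$. There are such pairs in $O(2)\subset SO(3)$, generating
dihedral groups, and in $SU(2)=Sp(1)$, generating quaternion groups. Pulling back along the standard complex
representation of $G$, we find that $H_2(B(q,G),B(q-1,G);\F_2)\ne0$ in all five cases.

The inclusion $B(q-1,G)\to B(q,G)$ is an isomorphism on fundamental groups \cite[Lemma~4.3]{AGLT}, so it cannot be
surjective on $\pi_2$. The summand $\pi_2BG$ lies in its image and $\pi_2\Pi(G)=0$. Hence $\pi_2\bt_q(G)\ne0$.
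\end{proof}

By Theorem~\ref{thm:terms}(1) these classes must eventually die. In the unitary case some do so at once.

\begin{proposition}
For $3\le q<\infty$ the map $\pi_2B(q,U)\to\pi_2B(q+1,U)$ is not injective.
\end{proposition}

\begin{proof}
The space $E(2,U)$ is $3$-connected. So \eqref{eq:split} and the relative Hurewicz theorem give
$\pi_2E(q,U)\cong H_2(B(q,U),B(2,U))$. In this group the class $[g|h]$ of a $2$-simplex depends only on its path
component in $B_2(q,U)$, and vanishes if $g$ and $h$ commute.

Let $\sigma\in U(2)$ be the transposition matrix, let $r_u=\diag(u,1)$, and put $\xi(u)=[\sigma|r_u]$. If $z$ has order
$2^{q-2}$, then $\langle\sigma,r_z\rangle$ has class $q-1$, and $\xi(z)\ne0$ in $\pi_2E(q,U)$ because $c$ detects it.

Now work in $B(q+1,U)$, with $u,u'$ of order dividing $2^{q-1}$. The $3$-simplex $(\sigma,r_u,r_{u'})$ gives
$\xi(uu')=\xi(u)+[\sigma r_u|r_{u'}]$. The pairs $(\sigma r_t,r_{u'})$ with $t\in U(1)$ all lie in $B_2(q+1,U)$, so
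$[\sigma r_u|r_{u'}]=\xi(u')$. Thus $\xi$ is additive. Conjugation by $\sigma$ takes $(\sigma,r_u)$ to
$(\sigma,u\,r_{u^{-1}})$, and the scalar $u$ can be deformed to $1$. Hence $\xi(u)=\xi(u^{-1})$, so $2\xi(u)=0$. Taking
$u^2=z$ gives $\xi(z)=0$.
\end{proof}

We finish by computing the first torsion group.

\begin{proposition}
There is an isomorphism
\[
\pi_2B(3,U)\cong\Z\oplus\bigoplus_{p}\bigoplus_{k\ge1}\Z/p,
\]
where $p$ runs through all primes.
\end{proposition}

\begin{proof}
We use \eqref{eq:edge} with $t=0$. The group $\pi_0\be_{3,2}$ is generated by the reduced classes $y_a$,
$a\in\Q/\Z$, of the irreducible representations of $H_2$ with central character $e^{2\pi ia}$, subject only to
$y_0=0$. The representation belonging to $a$ has dimension $\ord(a)$.

A character $\omega$ of $\Lambda^2\Z^3$ of finite order amounts to the quadruple of its faces
$a_0,\dots,a_3\in\Q/\Z$, subject to $a_0+a_2=a_1+a_3$. An alternating form on $\Z^3$ factors through a quotient
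$\Z^2$, so the dimension of the corresponding irreducible representation is the order $D$ of $\omega$. This is the
least common multiple of the orders of the $a_i$. The resulting relation is
$\sum(-1)^i(D/\ord a_i)\,y_{a_i}=0$.

Together these relations say exactly that $f_D(a)=(D/\ord a)\,y_a$ is additive on $\frac1D\Z/\Z$ for every $D$.
The restriction of $f_{mD}$ to $\frac1D\Z/\Z$ is $mf_D$. So $\pi_2E(3,U)$ has generators $g_D=y_{1/D}$ for $D\ge1$, and
relations
\[
g_1=0,\qquad m(g_{mD}-g_D)=0\quad(m,D\ge1).
\]
This is a torsion group. After localizing at $p$, the class $g_D$ depends only on the $p$-part of $D$, and what remains
is the $\F_p$-vector space with basis $g_{p^k}-g_{p^{k-1}}$, $k\ge1$. The summand $\Z$ is $\pi_2BU$.
\end{proof}

\end{document}
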